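# Dimension reduction in narrow Lipschitz domains for all times, at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freidlin and Spiliopoulos proved that a heat equation with a nonlinear boundary condition in a smooth domain of width $\varepsilon$ converges, locally uniformly and without a rate, to a reaction–diffusion equation in lower dimension. We prove that, for all times and up to a uniform error $O(\varepsilon^2)$ after an initial layer, the solution lies between two solutions of the reduced equation with growth rates shifted by $\pm K\varepsilon^2$. The domain need only be Lipschitz and the data measurable. The nonlinearity may be of KPP, bistable or any other type. The order $\varepsilon^2$ is optimal. As a consequence, the thin-domain and long-time limits commute for KPP fronts.

## 1. Introduction

### 1.1 Setting

Let $D\subset\mathbb R^n\times\mathbb R^m$ have sections $D_x=\{y:(x,y)\in D\}$ of volume $V(x)$, and let $D^\varepsilon=\{(x,\varepsilon y):(x,y)\in D\}$. We study

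$$
\partial_tu^\varepsilon=\tfrac12\Delta u^\varepsilon+c\,u^\varepsilon\ \text{ in }D^\varepsilon,\qquad
\partial_{\mathbf n}u^\varepsilon=\varepsilon\, c\,u^\varepsilon\ \text{ on }\partial D^\varepsilon,\qquad
u^\varepsilon|_{t=0}=f(x).\tag{1}
$$

Here $\mathbf n$ is the outward normal and $c=c(t,x,y/\varepsilon,u^\varepsilon)$. The values of $c$ in $D$ and on $\partial D$ are unrelated, and the problem of [FS] is the case $c=0$ in $D$. We write $v(t,x,y)=u^\varepsilon(t,x,\varepsilon y)$ and make two assumptions.

**(G)** $D$ is a Lipschitz domain. There are a bounded connected Lipschitz domain $\omega\subset\mathbb R^m$ and $\Lambda\ge1$ such that, for every open unit cube $Q\subset\mathbb R^n$, some $\Lambda$-bi-Lipschitz map $(x,\xi)\mapsto(x,\Phi_Q(x,\xi))$ takes $Q\times\omega$ onto $D\cap(Q\times\mathbb R^m)$.

**(C)** The functions $f:\mathbb R^n\to[0,M]$ and $c:[0,\infty)\times\overline D\times[0,M]\to[-\Lambda,\Lambda]$ are Borel. The function $c$ is $\Lambda$-Lipschitz in its last variable, and $c(\cdot,M)\le0$. We put $c(\cdot,s)=c(\cdot,M)$ for $s>M$.

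For example, (G) holds for $\{g_0(x)<y<g_1(x)\}$ if the $g_i$ are Lipschitz and $g_1-g_0$ lies between two positive constants. Sections may have corners and holes. Condition (G) also holds for the smooth domains of [FS], whose normal is never parallel to $\mathbb R^n$, when the bounds on the geometry are uniform in $x$. There $\Phi_Q$ is obtained by flowing along fields $\partial_{x_i}+b_i\cdot\nabla_y$ tangent to $\partial D$.

Define

$$
\bar g(x)=\frac1{V}\int_{D_x}g\,dy,\qquad
\langle g\rangle(x)=\bar g(x)+\frac1{2V}\int_{\partial D_x}g\,dS,\qquad
\hat c(t,x,s)=\langle c(t,x,\cdot,s)\rangle .
$$

For a coefficient $r(t,x,s)$, let $u[r]$ be the solution on $\mathbb R^n$ of

$$
\partial_tu=Lu+r(t,x,u)\,u,\qquad u(0)=f,\qquad L=\frac1{2V}\operatorname{div}(V\nabla\,\cdot\,).\tag{2}
$$

### 1.2 Previous results

The main theorem of Freidlin and Spiliopoulos [FS, Theorem 3.4] assumes a $C^{3+a}$ boundary. It gives convergence of $u^\varepsilon$ to the reduced solution on compact sets of space-time, with no rate. Their theorems on fronts therefore let $\varepsilon\to0$ first.

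The theory of thin domains in Sobolev norms goes back to Hale and Raugel [HR]. Prizzi and Rybakowski [PR] proved convergence without a rate for general Lipschitz domains. Arrieta and Santamaría [AS] obtained rates for attractors in bounded channels.

The closest quantitative results on solutions that I know concern smooth geometry and a fixed time interval.

* Miura [Mi] proves a sup-norm error $C_T\varepsilon$ for the linear heat equation in smooth, possibly moving, thin domains. The bound involves norms of derivatives of the limit solution.
* Klevtsovskiy and Mel'nyk [KM] justify asymptotic approximations with nonlinear Robin conditions in junctions of thin cylinders.
* Kuehn and Sulzbach [KS] obtain finite-time $O(\varepsilon^{2N})$ tracking by corrected reduced dynamics in planar strips, for prepared data and under regularity hypotheses.

Kim [Ki] recently extended the qualitative theory to an iterated limit with a degenerating boundary. That paper leaves the convergence of front speeds open, because the limits $t\to\infty$ and $\varepsilon\to0$ must be interchanged.

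### 1.3 New results

Put
$$e_\varepsilon(t)=\varepsilon^2+\frac{\varepsilon^2}{\sqrt{t+\varepsilon^2}}.$$

**Theorem 1.** Assume (G) and (C). There are $K,C,\varepsilon_0>0$, depending only on $n,m,\omega,\Lambda,M$, such that for $0<\varepsilon\le\varepsilon_0$, **all** $t>0$ and **all** $(x,y)\in D$,

$$
u[\hat c-K\varepsilon^2](t,x)-Ce_\varepsilon(t)\ \le\ u^\varepsilon(t,x,\varepsilon y)\ \le\ u[\hat c+K\varepsilon^2](t,x)+Ce_\varepsilon(t).
$$

For smooth problems on a fixed time interval, the order $\varepsilon^2$ is what asymptotic expansions give. Two things are new. The constants do not depend on time, although no stability or monotonicity is assumed. Also, the order $\varepsilon^2$ holds in the sup norm for Lipschitz domains and measurable data, where such expansions are unavailable.

Since the constants are uniform, $c$ may depend on $\varepsilon$. To compare with one fixed equation, let $r(t,x,s)$ be Borel, uniformly Lipschitz in $s$, and independent of $s$ for $s\ge M$, with $r(\cdot,M)\le0$. Put

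$$u=u[r],\qquad \delta=\sup|r-\hat c|,$$

and assume $\delta\le1$. The choice $r=\hat c$ gives $\delta=0$. In the corollaries, constants may also depend on the Lipschitz constant of $r$.

**Corollary 2.** Let $\varepsilon\le\varepsilon_0$ and $t>0$.

(a) $\|v(t)-u(t)\|_\infty\le Ce_\varepsilon(t)+C(\varepsilon^2+\delta)e^{Ct}$.

(b) If $r$ is nonincreasing in $s$, as in the logistic case, then
$$\|v(t)-u(t)\|_\infty\le Ce_\varepsilon(t)+C(\varepsilon^2+\delta)\,t.$$

For $\delta=0$, part (b) gives uniform convergence for $t=o(\varepsilon^{-2})$. Section 7 shows that this bound is sharp for every $t\in[\varepsilon^2,\varepsilon^{-2}]$, and that the shift $K\varepsilon^2$ in Theorem 1 cannot be replaced by $o(\varepsilon^2)$.

In [FS] the boundary coefficient is $c_0(x,\varepsilon y,s)$ in our variables, and $r=|\partial D_x|\,c_0(x,0,s)/2V$. Thus $\delta=0$ if $c_0$ does not depend on $y$, and $\delta=O(\varepsilon)$ if it is Lipschitz in $y$. If $c_0$ is only continuous, then $\hat c\to r$ boundedly and locally uniformly. Duhamel's formula then gives $u[\hat c\pm K\varepsilon^2]\to u$ locally uniformly, which recovers the theorem of [FS].

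For fronts we use a uniform KPP condition.

**(K)** $M>1$, $\ r(t,x,s)\le r(t,x,0)$, $\ \sup r(\cdot,M)<0$, and $\inf\{r(t,x,s):t\ge0,\ x\in\mathbb R^n,\ 0\le s\le s_0\}>0$ for each $s_0<1$.

**Corollary 3.** Assume also (K), and let $0<\eta<\frac12$. There is $C_\eta$, depending also on the bounds in (K), with the following property. Suppose that $\varepsilon^2+\delta\le1/C_\eta$, that $t\ge1$, and that
$$t'\ge t+C_\eta\big((\varepsilon^2+\delta)t+\log(1+t)\big).$$
Then for every $x$,
$$
\max\{u(t,x),\ \sup_yv(t,x,y)\}\ge\eta\quad\Longrightarrow\quad\min\{u(t',x),\ \inf_yv(t',x,y)\}\ge1-\eta .
$$

No periodicity or ergodicity is needed. Two consequences follow directly.

*Speeds at fixed width.* Let $n=1$ and suppose $u$ spreads with speed $\nu^*$. This means that $u\to0$ uniformly on $\{x\ge\nu t\}$ for $\nu>\nu^*$, and $u\to1$ uniformly on $\{0\le x\le\nu t\}$ for $\nu<\nu^*$. Put $b=C_\eta(\varepsilon^2+\delta)$. For fixed small $\varepsilon$ and all large $t$,

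* $v<\eta$ on $\{x\ge\nu t\}$ if $\nu>(1+b)\nu^*$;
* $v\ge1-\eta$ on $\{0\le x\le\nu t\}$ if $\nu<\nu^*/(1+b)$.

So the front in the tube has speed $\nu^*+O(\varepsilon^2+\delta)$. Under our hypotheses this reverses the order of limits in [FS, Theorem 4.2.7]. It also settles the $\varepsilon\to0$ step of the question on speeds in [Ki]. The second limit of [Ki], in which the boundary degenerates, is not treated here.

*Slowly varying media.* Let the medium and the data depend on $\beta x$, with $0<\beta\le1$. Our constants are uniform in $\beta$. Suppose that, as $\beta\to0$, $u(t/\beta,x/\beta)$ tends to $0$ for $t<t^*(x)$ and to $1$ for $t>t^*(x)$. Then the same holds for $v$ as $\varepsilon,\delta,\beta\to0$ at arbitrary relative rates. Thus the iterated limit in [FS, Theorem 4.1.2] is a joint limit.

### 1.4 Method

A duality argument of Aubin–Nitsche type controls one unit of time (Sections 3 and 4). Iterating it would lose a factor $e^{Ct}$. To avoid this, we compare the power means of $v$ over sections, of orders $\frac32$ and $\frac12$, with the powers $1\mp O(\varepsilon^2)$ of the shifted reduced solutions. The comparison is made in $L^\lambda$ with $\lambda\asymp\varepsilon^{-2}$ (Section 5).

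The splitting into mean and fluctuation is as in [HR]. The logarithmic transformation [ES] and exponential test functions [BMP] are classical.

## 2. Preliminaries

Throughout, $\varepsilon\le1$ and $C$ depends only on $n,m,\omega,\Lambda,M$. Write $d\mu=V\,dx$ and $\nabla_\varepsilon=(\nabla_x,\varepsilon^{-1}\nabla_y)$. In Sections 2–5 we divide $v$ by $M$ and assume $M=1$.

**Geometry.** The sections are uniformly bi-Lipschitz images of $\omega$. Hence $C^{-1}\le V\le C$ and $\langle1\rangle\le C$. The Poincaré and trace inequalities on $\omega$ give

$$
\overline{|g-\bar g|^2}\le C_P\,\overline{|\nabla_yg|^2},\qquad
\langle|g-\bar g|\rangle\le C\,\overline{|\nabla_yg|},\tag{3}
$$

where we take $C_P\ge1$.

Let $(\mathbf n_x,\mathbf n_y)$ be the normal to $\partial D$. For $\xi\in\partial\omega$, the graph of $\Phi_Q(\cdot,\xi)$ lies in $\partial D$. Therefore $\mathbf b=\mathbf n_x/|\mathbf n_y|$ satisfies $|\mathbf b|\le\Lambda$ almost everywhere. By the coarea formula, $|\mathbf n_y|\,d\mathcal H^{n+m-1}=dS\,dx$ on $\partial D$. The divergence theorem then gives, for $g\in H^1_{\rm loc}(\overline D)$,
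$$\nabla(V\bar g)=V\,\overline{\nabla_xg}-\int_{\partial D_x}g\,\mathbf b\,dS .$$
Taking $g=1$ shows that $|\nabla V|\le C$. Subtracting $\bar g\,\nabla V$ and using (3), we get

$$
\overline{\nabla_xg}=\nabla\bar g+Bg,\qquad
Bg=\frac1V\int_{\partial D_x}(g-\bar g)\,\mathbf b\,dS,\qquad
|Bg|\le C\,\overline{|\nabla_yg|}.\tag{4}
$$

**Weak solutions.** Put $J=1$ in $D$ and $J=(1+\varepsilon^2|\mathbf b|^2)^{1/2}$ on $\partial D$, so that $|J-1|\le C\varepsilon^2$. After rescaling, (1) reads

$$
\int_D\partial_tv\,\phi+\frac12\int_D\nabla_\varepsilon v\cdot\nabla_\varepsilon\phi=\int_{\mathbb R^n}\langle h\phi\rangle\,d\mu,\qquad h=J\,c(t,x,y,v)\,v.\tag{5}
$$

By a solution of (2) or (5) we mean a weak solution that, on bounded time intervals, is bounded and has uniformly locally finite energy. For fixed $\varepsilon$, the standard energy method gives existence, uniqueness, the comparison principle, and continuous dependence on $f$ in weighted $L^2$. In particular $0\le v\le1$. Solutions are continuous for $t>0$.

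Exponentially decaying test functions are admissible. We use the usual chain rule for weak solutions, justified by Steklov averaging. Growing weights are first truncated at a constant level, which is then sent to infinity.

**The reduced semigroup.** Let $P_t=e^{tL}$. We use three classical facts.

* **(P1)** $\|\nabla P_tg\|_\infty\le Ct^{-1/2}\|g\|_\infty$ for $t\le1$. This follows from Duhamel's formula, since $L$ is $\frac12\Delta$ plus a bounded drift.
* **(P2)** $P_t1=1$, and the kernel of $P_t$ is at most $Ct^{-n/2}e^{-|x-x'|^2/Ct}$ for all $t>0$ [Ar, SC].
* **(P3)** If $w\ge0$ solves $\partial_tw=Lw+bw$ for $t>0$, with $b$ bounded, then $w(t+s,x')\ge C^{-1}w(t,x)$ for $t\ge1$, $\frac12\le s\le1$ and $|x-x'|\le1$. Here $C$ also depends on $\|b\|_\infty$. This is the parabolic Harnack inequality [Ar].

## 3. The transverse gradient of the heat kernel

Let $P^\varepsilon_t$ be the semigroup of (5) with $h=0$, and let $p_t(z,z')$ be its symmetric kernel with respect to Lebesgue measure on $D$. Put
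$$d(z,z')^2=|x-x'|^2+\varepsilon^2|y-y'|^2,\qquad \mathsf v(t)=t^{n/2}\min(1,\sqrt t/\varepsilon)^m .$$
Then $|\nabla_\varepsilon d(z,\cdot)|\le1$ and $\int_De^{-d(z,\cdot)/\sqrt t}\le C\mathsf v(t)$.

**Lemma 4.** For $0<t\le1$, $\ p_t(z,z')\le C\,\mathsf v(t)^{-1}e^{-d(z,z')^2/Ct}$.

*Proof.* We follow Nash [Na] and Grigor'yan [Gr], checking uniformity in $\varepsilon$. On $Q\times\omega$, for $0<a,b\le1$,
$$\|g\|_2^2\le C\big(a^2\|\nabla_xg\|_2^2+b^2\|\nabla_\xi g\|_2^2+a^{-n}b^{-m}\|g\|_1^2\big).$$
To see this, extend $g$ separately in $x$ and in $\xi$, and mollify at small fixed multiples of the scales $a$ and $b$. Now take $a=\sqrt\tau$ and $b=\min(1,\sqrt\tau/\varepsilon)$, transfer the inequality by (G), and sum over cubes. On $D$ we obtain
$$\|g\|_2^2\le C\tau\|\nabla_\varepsilon g\|_2^2+C\mathsf v(\tau)^{-1}\|g\|_1^2,\qquad 0<\tau\le1 .$$

Let $g$ be bounded with $\|g\|_1=1$, and put $Y(t)=\|P_t^\varepsilon g\|_2^2$. Then $Y'=-\|\nabla_\varepsilon P_t^\varepsilon g\|_2^2$. Taking $\tau$ to be a suitable small multiple of $t$ gives $(t^{n+m}Y)'\le Ct^{n+m-1}/\mathsf v(t)$. Hence $Y(t)\le C/\mathsf v(t)$.

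Suppose also that $g$ is supported in $\{d(z,\cdot)<R/2\}$, where $R^2\ge t$. Put
$$t_j=2^{-j}t,\qquad R_j=\tfrac R2(1+2^{-j/4}),\qquad a_j=\|1_{\{d(z,\cdot)\ge R_j\}}P^\varepsilon_{t_j}g\|_2 .$$
The Davies–Gaffney inequality $\|1_EP_s^\varepsilon1_F\|_{2\to2}\le e^{-d(E,F)^2/2s}$ holds because $|\nabla_\varepsilon d|\le1$. It gives
$$a_j\le a_{j+1}+C\mathsf v(t_{j+1})^{-1/2}\exp(-2^{j/2}R^2/Ct).$$
Also $a_j\le\|P^\varepsilon_{t_j}g-g\|_2\to0$. Summing, we find $a_0\le C\mathsf v(t)^{-1/2}e^{-R^2/Ct}$.

Let $g$ tend to the Dirac mass at $z$ and sum over annuli. This gives $\int p_t(z,\cdot)^2e^{d(z,\cdot)^2/Ct}\le C/\mathsf v(t)$. The semigroup property and Cauchy–Schwarz finish the proof. ∎

**Lemma 5.** There is a constant $C_0$ such that, for $0<t\le1$,
$$
\sup_z\int_D|\nabla_{y'}p_t(z,z')|\,dz'\le Ck(t),\qquad
k(t):=\frac\varepsilon{\sqrt t}\Big(\varepsilon+e^{-t/(C_0\varepsilon^2)}\Big).
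$$

*Proof.* Fix $z_0=(x_0,y_0)$ and $\tau\le1$, and write $p=p_t(z_0,\cdot)$. We first prove

$$
\int_{\tau/2}^\tau\|\nabla_yp\|_1\,dt\le C\varepsilon\sqrt\tau\,\Big(\varepsilon+e^{-\tau/(16C_P\varepsilon^2)}\Big).\tag{6}
$$

Let $w=e^{2d(z_0,\cdot)/\sqrt\tau}$. Testing with $pw$ gives
$$\frac d{dt}\int p^2w\le-\frac12\int|\nabla_\varepsilon p|^2w+\frac2\tau\int p^2w .$$
Together with Lemma 4, this yields

$$
\sup_{\tau/4\le t\le\tau}\int p^2w+\int_{\tau/4}^\tau\!\int|\nabla_\varepsilon p|^2w\le\frac C{\mathsf v(\tau)}.\tag{7}
$$

Since $\int w^{-1}\le C\mathsf v(\tau)$, Cauchy–Schwarz bounds the left side of (6) by $C\varepsilon\sqrt\tau$. This proves (6) when $\tau\le4C_P\varepsilon^2$.

Now let $\tau>4C_P\varepsilon^2$, so that $\mathsf v(\tau)=\tau^{n/2}$. Put
$$q=p-\bar p,\qquad w_0=e^{2|x-x_0|/\sqrt\tau}\le w,\qquad Y=\int q^2w_0,\qquad G=\int|\nabla_yp|^2w_0 .$$
By (3), $Y\le C_PG$. The function $qw_0$ has mean zero on each section. Testing with it and using (4) gives
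$$
Y'=-\int_D|\nabla_\varepsilon q|^2w_0-\int_Dq\,\nabla_xq\cdot\nabla w_0-\int w_0\,\nabla\bar p\cdot Bq\,d\mu .
$$
The second term is at most $\int|\nabla_xq|^2w_0+Y/\tau$, and $Y/\tau\le G/(4\varepsilon^2)$. By (4), $|\nabla\bar p|\le C\,\overline{|\nabla_\varepsilon p|}$, so the third term is at most $G/(4\varepsilon^2)+C\varepsilon^2\int|\nabla_\varepsilon p|^2w$. Hence
$$Y'+\frac G{2\varepsilon^2}\le C\varepsilon^2\int|\nabla_\varepsilon p|^2w .$$

On $[\tau/4,\tau/2]$ we use $G\ge Y/C_P$ and (7) to obtain
$$Y(\tau/2)\le C\tau^{-n/2}\big(\varepsilon^2+e^{-\tau/(8C_P\varepsilon^2)}\big).$$
Integrating over $[\tau/2,\tau]$ then gives
$$\int_{\tau/2}^\tau G\,dt\le C\varepsilon^2\tau^{-n/2}\big(\varepsilon^2+e^{-\tau/(8C_P\varepsilon^2)}\big).$$
Since $\int_Dw_0^{-1}\le C\tau^{n/2}$, Cauchy–Schwarz proves (6).

Finally, average the identity $p_t(z,\cdot)=\int p_{t-s}(z,z_0)\,p_s(z_0,\cdot)\,dz_0$ over $s\in[t/4,t/2]$. By Lemma 4, $\int\sup_sp_{t-s}(z,z_0)\,dz_0\le C$. So (6) with $\tau=t/2$ proves the lemma, with $C_0=32C_P$. ∎

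Direct integration gives, for $t\le1$,

$$
k(1)+\int_0^1k(s)\,ds\le C\varepsilon^2,\qquad
\int_0^ts^{-1/2}k(t-s)\,ds\le Ce_\varepsilon(t).\tag{8}
$$

In the last integral, the exponential part of $k$ contributes at most $\pi\varepsilon$. Splitting at $s=t/2$ shows that it also contributes at most $C\varepsilon^2/\sqrt t$.

## 4. One unit of time

For $s\ge0$, let $\tilde u_s$ solve the equation in (2) with $r=\hat c$ for times after $s$, with $\tilde u_s(s)=\bar v(s)$. In particular $\tilde u_0=u[\hat c]$.

**Proposition 6.** For $s\ge0$ and $0<t\le1$,
$$\|v(s+t)-\tilde u_s(s+t)\|_\infty\le Ce_\varepsilon(t)+Ck(t)\,1_{\{s>0\}}.$$

*Proof.* Measure time from $s$, and write $v_0$ for the initial value of $v$. Put
$$U(t)=P_t\bar v_0+\int_0^tP_{t-t'}\langle h(t')\rangle\,dt'.$$
By (P1), $\|\nabla U(t)\|_\infty\le Ct^{-1/2}$. Test the equation for $U$ with $\bar\phi$ and subtract it from (5). By (4), the difference $\chi=v-U$ satisfies
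$$
\int_D\partial_t\chi\,\phi+\frac12\int_D\nabla_\varepsilon\chi\cdot\nabla_\varepsilon\phi
=\int\Big(\langle h(\phi-\bar\phi)\rangle-\frac12\nabla U\cdot B\phi\Big)d\mu .
$$
By (3) and (4), the right side has modulus at most $Ct^{-1/2}\|\nabla_y\phi\|_1$.

The initial value $\chi(0)=v_0-\bar v_0$ is bounded, has mean zero on sections, and vanishes if $s=0$. Hence $|\int\chi(0)\phi|\le C1_{\{s>0\}}\|\nabla_y\phi\|_1$.

Take $\phi(t')=P^\varepsilon_{t-t'}g$, where $g\in C_c^\infty(D)$ and $\|g\|_1=1$. Lemma 5 and (8) give
$$\|\chi(t)\|_\infty\le a(t):=Ce_\varepsilon(t)+Ck(t)1_{\{s>0\}}.$$

Let $E(t)=\|v(t)-\tilde u_s(t)\|_\infty$. We have $|\langle h\rangle-\hat c(\tilde u_s)\tilde u_s|\le C(\varepsilon^2+E)$. Duhamel's formula for $U-\tilde u_s$ therefore gives
$$E(t)\le a(t)+C\varepsilon^2+C\int_0^tE .$$
Since $\int_0^1a\le C\varepsilon^2$, Gronwall's lemma completes the proof. ∎

Apply the proposition with $s=0$ at times $t\le1$, and with $s=t-1$ at times $t>1$. As $\tilde u_s$ does not depend on $y$, we get

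$$
\operatorname{osc}_{D_x}v(t,x,\cdot)\le C\varepsilon^2(1+t^{-1/2})\qquad\text{for all }t>0,\ x\in\mathbb R^n.\tag{9}
$$

## 5. Proof of Theorem 1

Replacing $f$ by $\max(f,1/j)$ and letting $j\to\infty$, we may assume $\inf f>0$. No constant below depends on $\inf f$.

Then $v$ is bounded away from zero on bounded time intervals. Indeed, by Proposition 6, the solution with $c\equiv-\Lambda$ and $f\equiv1$ has a positive lower bound on $[0,1]$ for small $\varepsilon$. Linearity, iteration and comparison give the claim.

Fix a sign $\sigma\in\{+1,-1\}$ and a number $K\ge0$, to be chosen in Step 5. **The constants in Steps 1–4 do not depend on $K$.** Put
$$u_\sigma=u[\hat c+\sigma K\varepsilon^2],\qquad H(t)=\big\|\big(\sigma(v-u_\sigma)\big)_+(t)\big\|_\infty .$$
We must show that $H\le Ce_\varepsilon$. On bounded time intervals $u_\sigma$ is bounded above and away from zero, and $u_{-1}\le1$. By comparison $\sigma(u_\sigma-u[\hat c])\ge0$, so Proposition 6 gives

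$$H(t)\le Ce_\varepsilon(t)\le C\varepsilon^2t^{-1/2}\qquad(0<t\le1).\tag{10}$$

We suppress the arguments $(t,x)$ of $\hat c$.

### Step 1. The equation for a power mean

Put
$$\gamma=1+\frac\sigma2,\qquad W=\overline{v^\gamma},\qquad N=W^{1/\gamma},\qquad\Psi=\log N,\qquad\ell=\log v .$$
The formula $\mathsf Eg=\overline{g\,v^\gamma}/W$ defines a probability average on each section. Set
$$A=\mathsf E\,\nabla_x\ell,\qquad G=\big(\mathsf E|\nabla_y\ell|^2\big)^{1/2}.$$
Then $\overline{|\nabla_yv^\gamma|}\le\gamma WG$. Applying (4) to $v^\gamma$ gives

$$A=\nabla\Psi+F,\qquad F=\frac{B(v^\gamma)}{\gamma W},\qquad|F|\le CG.\tag{11}$$

Test (5) with $\phi=\zeta(x)v^{\gamma-1}/W$. We have $\int_D\partial_tv\,\phi=\int\partial_t\Psi\,\zeta\,d\mu$ and
$$\overline{\nabla_\varepsilon v\cdot\nabla_\varepsilon\phi}=(\gamma-1)\zeta\,\mathsf E|\nabla_\varepsilon\ell|^2+A\cdot\nabla\zeta-\gamma\zeta\,A\cdot\nabla\Psi .$$
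Using (11) and $\gamma-1=\sigma/2$, we obtain, in the weak sense,

$$\partial_t\Psi=\frac1{2V}\operatorname{div}(VA)+\frac12|A|^2+\hat c(N)+\mathcal R,\tag{12}$$

where
$$
\mathcal R=-\frac\gamma2A\cdot F-\frac\sigma4\Big(\mathsf E|\nabla_\varepsilon\ell|^2-|A|^2\Big)+\Big(\frac{\langle Jc(v)v^\gamma\rangle}W-\hat c(N)\Big).
$$

Jensen's inequality gives $\mathsf E|\nabla_\varepsilon\ell|^2-|A|^2\ge G^2/\varepsilon^2$. By (3) and (9), the last bracket has modulus at most
$$C\frac{\langle|v^\gamma-W|\rangle}W+C\varepsilon^2+C\langle|v-N|\rangle\le CG+C\varepsilon^2(1+t^{-1/2}).$$
Therefore

$$\sigma\mathcal R\le C(1+|A|)G-\frac{G^2}{4\varepsilon^2}+C\varepsilon^2(1+t^{-1/2}).\tag{13}$$

### Step 2. Comparison with a power of $u_\sigma$

The function $\varphi=\log u_\sigma$ satisfies

$$\partial_t\varphi=L\varphi+\tfrac12|\nabla\varphi|^2+\hat c(u_\sigma)+\sigma K\varepsilon^2.\tag{14}$$

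For $0<\theta\le\frac12$, put
$$\alpha=1+\sigma\theta,\qquad Z=\sigma(\alpha\Psi-\varphi),\qquad X=\sigma(\alpha A-\nabla\varphi)=\nabla Z+\sigma\alpha F .$$
Then $Z(0)=\theta\log f\le0$. Write $Z_\pm=\max(\pm Z,0)$.

Since $0<N\le1$, we have $|N-N^\alpha|\le\theta N^{1/2}|\log N|\le\theta$. The map $s\mapsto\min(e^s,1)$ is nondecreasing and 1-Lipschitz. Hence

$$-\theta-Z_-\le\sigma\big(N-\min(u_\sigma,1)\big)\le\theta+Z_+.\tag{15}$$

The middle term is also at most $H(t)$, because $N$ lies between the infimum and supremum of $v$ on the section. As $\hat c(u_\sigma)=\hat c(\min(u_\sigma,1))$, it follows that

$$|\hat c(N)-\hat c(u_\sigma)|\le C\big(H(t)+\theta+Z_-\big).\tag{16}$$

Now subtract (14) from $\alpha$ times (12), and multiply by $\sigma$. Since $\nabla\varphi=\alpha A-\sigma X$, the quadratic terms combine to
$$
\frac\sigma2\big(\alpha|A|^2-|\nabla\varphi|^2\big)=-\frac{\alpha\theta}2|A|^2+\alpha A\cdot X-\frac\sigma2|X|^2 .
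$$
For both signs of $\sigma$, the first term is at most $-\theta|A|^2/4$. By Young's inequality it absorbs the factor $A$ in $\alpha A\cdot X$ and in the term $C|A|G$ of (13). We also use $G\le\theta+G^2/\theta$ and (16). The result is

$$
\partial_tZ\le\frac1{2V}\operatorname{div}(VX)+\frac{C_1}\theta\big(|X|^2+G^2\big)-\frac{G^2}{8\varepsilon^2}+S,\tag{17}
$$

where
$$S=C\big(H(t)+Z_-+\theta+\varepsilon^2(1+t^{-1/2})\big)-K\varepsilon^2 .$$
The constants $C_1$ and $C$ do not depend on $\theta$.

### Step 3. An exponential moment

For $x_0\in\mathbb R^n$ and $\lambda>0$, put
$$\rho(x)=e^{-|x-x_0|},\qquad I(t)=I_{x_0}(t)=\int e^{\lambda Z}\rho\,d\mu .$$
Test (17) with $e^{\lambda Z}\rho$. Since $|\nabla\rho|\le\rho$, the divergence term contributes at most the integral, against $e^{\lambda Z}\rho\,d\mu$, of
$$
-\frac\lambda2X\cdot(X-\sigma\alpha F)+\frac12|X|\ \le\ -\frac\lambda8|X|^2+C\lambda G^2+\frac1{2\lambda}.
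$$

Choose
$$\lambda=\kappa/\varepsilon^2,\qquad\theta=8C_1/\lambda .$$
The terms in $|X|^2$ then cancel. The total coefficient of $G^2$ is $(C+\frac18)\lambda-1/(8\varepsilon^2)$, and we fix $\kappa>0$ so small that it is nonpositive. We take $\varepsilon_0$ so small that $\theta\le\frac12$.

Since $\lambda Z_-e^{\lambda Z}\le1$ and $\int\rho\,d\mu\le C$, we arrive at

$$
I'(t)\le\Big[C_2\big(1+t^{-1/2}+\varepsilon^{-2}H(t)\big)-\kappa K\Big]I(t)+C_2,\qquad I(0)\le C.\tag{18}
$$

By (10) and Gronwall's lemma, there is $C_3\ge C_2$, independent of $K$ and $x_0$, such that

$$I_{x_0}(t)\le C_3\qquad(0\le t\le1).\tag{19}$$

### Step 4. From the moment to a pointwise bound

Let $s\ge0$. The inequality between power means gives $\sigma(\bar v-N)\le0$. By (15), and because $u_{-1}\le1$,
$$\sigma(\bar v-u_\sigma)\le\theta+Z_+\le\theta+\lambda^{-1}e^{\lambda Z}.$$

The map $a\mapsto\hat c(a)a$ is uniformly Lipschitz on $[0,\infty)$. So $w=\sigma(\tilde u_s-u_\sigma)$ satisfies
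$$\partial_tw=Lw+bw-K\varepsilon^2u_\sigma\le Lw+bw,\qquad|b|\le C .$$
By comparison and (P2),
$$w(s+1,x_0)\le C\,P_1\big[w_+(s)\big](x_0)\le C\int w_+(s)\,\rho\,d\mu\le C\varepsilon^2\big(1+I_{x_0}(s)\big).$$
Proposition 6 and (8) give $\|v(s+1)-\tilde u_s(s+1)\|_\infty\le C\varepsilon^2$. Hence

$$H(s+1)\le C_4\,\varepsilon^2\Big(1+\sup_{x_0}I_{x_0}(s)\Big).\tag{20}$$

### Step 5. Choice of $K$

Define $K$ by
$$\kappa K=1+C_2\big(2+C_4(1+C_3)\big).$$
We claim that $\sup_{x_0}I_{x_0}\le C_3$ on $[0,j]$ for every integer $j\ge1$. The case $j=1$ is (19).

Suppose the claim holds for $j$. By (20), $H\le C_4(1+C_3)\varepsilon^2$ on $[j,j+1]$. On that interval (18) gives $I'\le-I+C_2$. Since $I(j)\le C_3$ and $C_2\le C_3$, we get $I\le C_3$ on $[j,j+1]$. This proves the claim.

By (20), $H(t)\le C_4(1+C_3)\varepsilon^2$ for all $t\ge1$. Together with (10), for both signs $\sigma$, this proves Theorem 1. ∎

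## 6. Proofs of the corollaries

Put $a=K\varepsilon^2+\delta$ and $w_\pm=u[r\pm a]$. Theorem 1 and comparison give

$$w_--Ce_\varepsilon\le v\le w_++Ce_\varepsilon,\qquad w_-\le u\le w_+ .\tag{21}$$

**Proof of Corollary 2.** Gronwall's lemma gives $\|w_\pm(t)-u(t)\|_\infty\le Cae^{Ct}$, which proves (a).

If $r$ is nonincreasing in $s$, then $e^{at}u$ is a supersolution for the coefficient $r+a$, and $e^{-at}u$ is a subsolution for $r-a$. Thus
$$e^{-at}u\le w_-\le w_+\le e^{at}u .$$
This proves (b) when $at\le1$. When $at>1$, (b) follows from $0\le u,v\le M$. ∎

**Proof of Corollary 3.** We may take $a$ as small as we like, depending on $\eta$ and (K). In particular $w_+\le M$. Suppose the hypothesis of the implication holds at $(t,x)$. By (21), $w_+(t,x)\ge\eta/2$.

Let $\Lambda'$ be the Lipschitz constant of $r$, and put $b=1/(1+t)$. The function
$$\underline w(s)=b\,e^{-(2a+\Lambda'Mb)s}\,w_+(s)$$
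is at most $bM$. By (K),
$$(\partial_s-L)\underline w\le\big(r(\cdot,0)-\Lambda'Mb-a\big)\underline w\le\big(r(\cdot,\underline w)-a\big)\underline w .$$
Hence $w_-\ge\underline w$. It follows that $w_-(t,x)\ge e^{-T}$ whenever
$$T\ge C'_\eta\big(at+\log(1+t)\big),$$
for a large constant $C'_\eta$. Fix any such $T$. Applying (P3) $\lceil T\rceil$ times gives $w_-(t+T,\cdot)\ge e^{-C_5T}$ on the ball $\mathcal B$ of centre $x$ and radius $T$.

Let $s_0=1-\eta/3$, and let $2\kappa_0>0$ be the infimum of $r$ over values $s\le s_0$. Assume $a\le\kappa_0$. For $0\le s\le C_5T/\kappa_0$, the function
$$s_0\,e^{\kappa_0s-C_5T}P_s1_{\mathcal B}$$
is at most $s_0$, so it is a subsolution for the coefficient $r-a$. By comparison and (P2),
$$
w_-\big(t+(1+C_5/\kappa_0)T,\ x\big)\ge s_0\,P_{C_5T/\kappa_0}1_{\mathcal B}(x)\ge s_0\big(1-Ce^{-\kappa_0T/C}\big)\ge1-\tfrac23\eta,
$$
provided $C'_\eta$ is large enough.

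If $C_\eta$ is large, every $t'$ in the statement has the form $t+(1+C_5/\kappa_0)T$ with $T$ as above. Now (21) gives the conclusion. ∎

## 7. Sharpness

In both examples $n=m=M=1$ and $r=\hat c$, which is nonincreasing in $s$.

**The term $\varepsilon^2t$ and the shift $K\varepsilon^2$.** Let $D=\mathbb R\times(-1,1)$, with $c=0$ inside and $c(s)=\min(1,2-2s)$ on the boundary. Then $\hat c=c/2$. Given $T\le\varepsilon^{-2}$, take the constant datum $f=\frac18e^{-T/2}$, so that $u(T)=\frac18$.

Let $\xi>0$ solve $\xi\tanh\xi=\varepsilon^2$, and put
$$\lambda_\varepsilon=\frac{\xi^2}{2\varepsilon^2}=\frac12+\frac{\varepsilon^2}6+O(\varepsilon^4).$$
For small $\varepsilon$, the function $fe^{\lambda_\varepsilon t}\cosh(\xi y)/\cosh\xi$ stays below $\frac12$ on $[0,T]$. It therefore solves (5) there, and its initial value is at most $f$. By comparison,
$$\sup_yv(T,x,y)\ge\tfrac18e^{\varepsilon^2T/7}\ge u(T)+\frac{\varepsilon^2T}{56}.$$
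So the term $\varepsilon^2t$ in Corollary 2(b) is necessary, and the horizon $o(\varepsilon^{-2})$ cannot be extended.

At $T=\varepsilon^{-2}$, a shift $0\le a=o(\varepsilon^2)$ would give $u[\hat c+a](T)\le\frac18e^{aT}=\frac18+o(1)$. Thus Theorem 1 fails with such a shift, even if the additive error is relaxed to $o(1)$.

**The term $\varepsilon^2/\sqrt t$.** Let $D=\{|y-x|<1\}$, $c=0$ and $f=1_{\{x>0\}}$. Then $u(t,0)=\frac12$. The domain $D^\varepsilon$ is a straight strip of width $2\varepsilon\cos\vartheta$, tilted by the angle $\vartheta=\arctan\varepsilon$.

Start reflected Brownian motion at the upper boundary point with $x=0$. Its $x$-coordinate is $W_t\cos\vartheta+R_t\sin\vartheta$. Here $W$ is a Brownian motion, and $R$ is an independent reflected Brownian motion in $[0,2\varepsilon\cos\vartheta]$ started at $0$.

For $t\ge\varepsilon^2$, scaling gives $\mathbb ER_t\ge\varepsilon/C$. With $\mathcal N$ the standard normal distribution function,
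$$u^\varepsilon(t,0,\varepsilon)=\mathbb E\,\mathcal N\big(\varepsilon R_t/\sqrt t\big)\ge\frac12+\frac{\varepsilon^2}{C\sqrt t}.$$

The two examples and Corollary 2(b) show that, for nonincreasing $r=\hat c$, the worst-case error is of exact order $\varepsilon^2(t^{-1/2}+t)$ throughout $\varepsilon^2\le t\le\varepsilon^{-2}$.
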